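\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}
\title[Existence and uniqueness of periodic flame fronts]{Periodic flame fronts with an Arrhenius kinetic: existence for all periods and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 80A25, 35C07, 35B27}
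\keywords{Free boundary problems, combustion, Arrhenius law, travelling waves, uniqueness, multiplicity, homogenization}

\begin{abstract}
We study the travelling waves of the model of Alibaud and Namah for a flame in a striated solid, with period $\e$ and curvature coefficient $\mu$. We prove that waves exist for all $\e$ and $\mu$, for measurable thermal coefficients and however fast the kinetic degenerates at zero temperature. We homogenize them in every curvature regime, with an error $O(\e)$ uniform in $\mu$ for Lipschitz kinetics. We then address two questions left open by these authors. For Lipschitz kinetics the wave is unique if $\e$ is small and $\mu\ge K\e/|\ln\e|$. This scale is optimal: some smooth Arrhenius media carry any prescribed number of waves, or more, for all small $\e$ and all $\mu\le\kappa\e/|\ln\e|$. Uniqueness can also fail for large periods, however large $\mu$ is. Finally, when $\mu/\e\to0$, the front has a corrector if there is a single fastest layer, but not in general.
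\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a free boundary model for the combustion of a striated solid, studied by Alibaud and Namah in \cite{AN17,AN19}. The solid is invariant in $x$ and $\e$-periodic in $y$, where $\e>0$ need not be small. The flame moves to the left, at a normal velocity which depends on its temperature and its curvature. A travelling wave consists of a speed $c^\e>0$, a profile $v^\e(y)$ and a temperature $u^\e(x,y)$, both $\e$-periodic in $y$, such that
\begin{equation}\label{phys-T}
\begin{cases}
c^\e b(\frac y\e)\,u^\e_x-\Div\big(a(\frac y\e)\nabla u^\e\big)=0,& x<v^\e(y),\\[1ex]
a(\frac y\e)\,\partial_\nu u^\e=c^\e g(\frac y\e)\big/\sqrt{1+(v^\e_y)^2},& x=v^\e(y),\\[1ex]
u^\e\to0,& x\to-\infty,
\end{cases}
\end{equation}
and
\begin{equation}\label{phys-F}
-c^\e+R\Big(\frac y\e,u^\e\Big)\sqrt{1+(v^\e_y)^2}=\mu\,\frac{v^\e_{yy}}{1+(v^\e_y)^2},\qquad x=v^\e(y).
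\end{equation}
Here $\nu$ is the outer normal, $\mu>0$ the curvature coefficient, $a$ the diffusivity, $b$ the heat capacity and $g$ the heat release. The main example of a combustion rate is the Arrhenius law
\begin{equation}\label{arrh}
R(y,T)=A(y)\,e^{-E(y)/T},
\end{equation}
with $A$ and $E$ between two positive constants. A bar denotes the mean over a period, and waves are normalized by $\overline{v^\e}=0$.

Let $\T=\R/\mathbb Z$. The following assumptions are in force throughout.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item Each $f\in\{a,b,g\}$ is measurable on $\T$, with $0<f_m\le f\le f_M<\infty$.
\item $R:\T\times(0,\infty)\to(0,R_M]$ is measurable in $y$ and continuous in $T$.
\item For each $\tau>0$, $r(\tau):=\essinf_y\inf_{T\ge\tau}R(y,T)>0$.
\end{enumerate}
They follow from the standing assumptions of \cite{AN17}, where $R$ is also nondecreasing in $T$. We set $T_0:=\overline g/\overline b$ and $\RR(y):=R(y,T_0)$. For uniqueness and some error estimates we will ask that
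\begin{equation}\label{lip}
T\mapsto R(y,T)\text{ is Lipschitz near $T_0$, uniformly in $y$,}
\end{equation}
which is true for \eqref{arrh}.

Let us review what is known. The case $R=R(y)$, in which \eqref{phys-F} decouples, was treated by Chen and Namah \cite{CN97}. For the full system, waves are constructed in \cite{AN17} provided that
\begin{equation}\label{old}
\frac\mu\e>\frac{4R_M}\pi\qquad\text{or}\qquad\lim_{T\downarrow0}\,|\ln T|\essinf_yR(y,T)=+\infty .
\end{equation}
Their homogenization as $\e\downarrow0$ and $\mu/\e\to\lambda$ is carried out there under the corresponding alternative. The second condition excludes \eqref{arrh}, so the Arrhenius law is covered only for $\lambda>4R_M/\pi$. In \cite{AN19}, existence is proved without \eqref{old} when $a=b=g=1$ and $R$ is the product of a function of $y$ and a nondecreasing function of $T$. The temperature is bounded from below there by a compactness argument, at fixed $\e$ and $\mu$. Two questions are left open in \cite{AN17} and are not taken up in \cite{AN19}: whether the wave is unique, and what the first-order corrector of the front is when $\lambda=0$.

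Our first aim is to remove \eqref{old} from both the existence and the homogenization theorems. We show that waves exist for all $\e,\mu>0$ under (A1)--(A3) alone, with a quantitative lower bound on the temperature of the front. For small periods the bounds do not depend on $\mu$, and for \eqref{arrh} this is so at every period. Homogenization follows for all $\lambda\in[0,+\infty]$. Under \eqref{lip} we get
\[
|c^\e-c^0(\mu/\e)|\le C\e\qquad\text{for all }\mu>0,
\]
where $c^0(\cdot)$ is the homogenized speed of \cite{AN17}.

Our second and main aim is uniqueness. Under \eqref{lip}, we prove that there is exactly one wave if $\e$ is small and
\[
\mu\ge K\,\frac{\e}{|\ln\e|}.
\]
Neither condition can be dropped, and the scale $\e/|\ln\e|$ is sharp. For each $N$ we construct a smooth Arrhenius medium with at least $N$ waves for every small $\e$ and every $\mu\le\kappa\e/|\ln\e|$. We also show that a two-layer medium with a large period can carry waves of three different speeds for all large $\mu$. The first example shows that in general there is no corrector when $\lambda=0$. We do identify the corrector when each period has a single fastest layer, which covers the two-layer media of \cite{AN17}.

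A few words on the proofs and their sources are in order. The fixed point map and the exponential barriers come from \cite{AN17}. From \cite{AN19} we take the heat balance, the monotonicity of $\min_yu(x,y)$, and the idea of using the curvature bound near the foremost point of the front. We add a one-sided Lipschitz bound on $\max_yu(x,y)$. It moves information from the front into the solid, where Harnack's inequality holds regardless of the shape of the front.

The multiple waves at small periods come from a competition between two equally fast layers. Curvature couples them with a strength exponentially small in $\e/\mu$, while their temperatures differ by an amount of order $\e$. The logarithmic scale is where these effects balance. This resembles the ``flea on the elephant'' effect for double wells \cite{JMS81,Si85}. By conformal mapping, we design a medium in which the thermal advantage changes sides many times as one tip of the front moves past the other. For selection problems in scalar equations, see \cite{LXY} on curved flames in shear flows, and \cite{LTY,MNT} on Hamilton--Jacobi equations.

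Section \ref{s-prel} treats the two equations separately. Existence is proved in Section \ref{s-ex} (Theorems \ref{t-ex} and \ref{t-unif}) and homogenization in Section \ref{s-hom} (Theorem \ref{t-hom}). Section \ref{s-un} deals with uniqueness and multiplicity (Theorems \ref{t-un}, \ref{t-many} and \ref{t-three}), and Section \ref{s-exp} with the corrector (Theorem \ref{t-exp}). Section \ref{s-con} lists what remains open. One standard argument is deferred to the appendix.

\section{Preliminaries: The frozen problems}\label{s-prel}

We take the period as the unit of length and set
\[
c=c^\e,\quad w(y)=\frac{v^\e(\e y)}\e,\quad u(x,y)=u^\e(\e x,\e y),\quad\lambda=\frac\mu\e,\quad p=\e c .
\]
The letter $C$ denotes positive constants, which may always depend on the bounds in (A1). Integrals with no stated domain are over $\T$.

\subsection{The front's equation}

Given $H$ and $\lambda>0$, consider
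\begin{equation}\label{F}
-c+H(y)\sqrt{1+w'^2}=\lambda\frac{w''}{1+w'^2}\quad\text{a.e. on }\T,\qquad\overline w=0 .
\end{equation}

\begin{proposition}[{\cite{CN97}, see \cite[Theorem 1]{AN17}}]\label{p-F}
If $H$ is measurable and $0<H_m\le H\le H_M$, then \eqref{F} has a unique solution $(c_H,w_H)\in\R\times W^{2,\infty}(\T)$. It satisfies $H_m\le c_H\le H_M$ and $\|w_H'\|_\infty\le H_M/H_m$.
\end{proposition}

Integrating \eqref{F} gives $c=\int H\sqrt{1+w'^2}$. In terms of $s:=w'/\sqrt{1+w'^2}$, the equation reads
\begin{equation}\label{S}
\lambda s'=H-c\sqrt{1-s^2}.
\end{equation}
The next lemma uses an integrating factor like the one in \cite[Section 5]{AN17}.

\begin{lemma}\label{l-Fstab}
Let $H_m\le H_1,H_2\le H_M$, and let $(c_i,w_i)$ be the solutions for the same $\lambda$. If $H_1\ge H_2$ then $c_1\ge c_2$. In any case, with $C=C(H_m,H_M)$,
\begin{gather*}
|c_1-c_2|\le C\|H_1-H_2\|_\infty,\\
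|c_1-c_2|+\|w_1-w_2\|_{W^{1,\infty}}\le Ce^{C/\lambda}\|H_1-H_2\|_{L^1}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\sigma=s_1-s_2$. For any $y_0$, \eqref{S} gives
\begin{equation}\label{diff}
\lambda(\rho\sigma)'=\rho\Big\{H_1-H_2-(c_1-c_2)\sqrt{1-s_2^2}\Big\},
\end{equation}
where
\[
\rho(y)=\exp\Big(-\frac1\lambda\int_{y_0}^yq\Big),\qquad q=\frac{c_1(s_1+s_2)}{\sqrt{1-s_1^2}+\sqrt{1-s_2^2}} .
\]
By Proposition \ref{p-F}, $\sqrt{1-s_i^2}\ge1/C$ and $|q|\le C$. Take for $y_0$ a maximum point of $w_1-w_2$. Then $\sigma(y_0)=\sigma(y_0+1)=0$, so the right-hand side of \eqref{diff} has zero integral over $[y_0,y_0+1]$. This gives the monotonicity and the first estimate. Since $e^{-C/\lambda}\le\rho\le e^{C/\lambda}$ on this interval, it also gives the second estimate for $c_1-c_2$. Integrating \eqref{diff} from $y_0$ to $y$ then bounds $\sigma$, hence $w_1'-w_2'$ and $w_1-w_2$.
\end{proof}

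\begin{lemma}[Vanishing curvature]\label{l-van}
Let $H_m\le H_n\le H_M$, $H_n\to H$ in $L^\infty$ and $\lambda_n\to0$, and let $(c_n,w_n)$ be the solutions of \eqref{F}. Set $c=\esssup H$ and $k=\sqrt{c^2/H^2-1}$. Then $c_n\to c$ and $|w_n'|\to k$ in $L^2(\T)$.

Let moreover $I$ be a bounded open interval such that $\esssup_JH<c$ for each compact interval $J\subset I$. Then, along a subsequence, $w_n'\to k\sgn(y_*-\cdot)$ in $L^2(I)$ for some $y_*\in\overline I$.
\end{lemma}

\begin{proof}
Let $S_n=\sqrt{1+w_n'^2}$. The functions
\[
H_nS_n-c_n=\lambda_n(\arctan w_n')'\quad\text{and}\quad H_n-c_n/S_n=\lambda_ns_n'
\]
are bounded and tend to $0$ as distributions, hence weakly-$\star$ in $L^\infty$. As $S_n\ge1$, we get $\liminf c_n\ge c$; this step only uses $H_n\to H$ in $L^1$. Since $c_n\le\esssup H_n$, it follows that $c_n\to c$. Next,
\[
\int\frac{(H_nS_n-c_n)^2}{S_n}=\int H_n(H_nS_n-c_n)-c_n\int\Big(H_n-\frac{c_n}{S_n}\Big)\to0 .
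\]
Thus $S_n\to c/H$ and $|w_n'|\to k$ in $L^2$.

Fix $J$. For large $n$ we have $\esssup_JH_n<c_n$, so by \eqref{S} the restriction of $s_n$ to $J$ is strictly decreasing near each of its zeros. It therefore has at most one zero, and $w_n'=|w_n'|\sgn(y_n-\cdot)$ a.e. on $J$ for some $y_n\in J$. We conclude by exhausting $I$ and extracting a subsequence.
\end{proof}

\subsection{The temperature's equation}

For $w\in W^{1,\infty}(\T)$, let $\Omega=\{(x,y)\in\R\times\T:x<w(y)\}$, and write $\varphi_\Gamma(y)=\varphi(w(y),y)$ for the trace on the front. Given $p>0$, the weak form of \eqref{phys-T} is
\begin{equation}\label{T}
B(u,\varphi):=\int_\Omega(p\,b\,u_x\varphi+a\nabla u\cdot\nabla\varphi)=p\int g\,\varphi_\Gamma\qquad\forall\varphi\in H^1(\Omega).
\end{equation}
By \cite[Theorem 2]{AN17}, it has a unique solution $u\in H^1(\Omega)$. We denote its trace $u_\Gamma$ by $\Theta=\Theta[p,w]$. Note that
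\begin{equation}\label{coer}
B(z,z)=\frac p2\int b\,z_\Gamma^2+\int_\Omega a|\nabla z|^2 .
\end{equation}
On $Q=(-\infty,0)\times\T$, the function $\tilde u(x,y)=u(x+w(y),y)$ satisfies
\begin{equation}\label{flat}
\int_Q(p\,b\,\tilde u_x\varphi+\mathcal A_w\nabla\tilde u\cdot\nabla\varphi)=p\int g\,\varphi(0,\cdot),\quad
\mathcal A_w=a\begin{pmatrix}1+w'^2&-w'\\-w'&1\end{pmatrix}.
\end{equation}
The right-hand side equals $p\int_Qg\varphi_x$. After an even reflection in $x$, the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} applies, as in \cite[Appendix A.3]{AN17}. In particular $u$ is continuous on $\overline\Omega$.

For $x<\min w$ we set $m(x)=\min_yu(x,y)$ and $M(x)=\max_yu(x,y)$. We also set
\[
T_-=\frac{a_mg_m}{a_Mb_M},\qquad T_+=\frac{a_Mg_M}{a_mb_m},\qquad\beta=\frac{g_M}{a_m}.
\]

\begin{lemma}\label{l-basic}
We have $\int b\,\Theta=\overline g$. Moreover, on $\overline\Omega$,
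\begin{gather}
T_-e^{p\frac{b_M}{a_m}(x-\max w)}\le u(x,y)\le T_+e^{p\frac{b_m}{a_M}(x-\min w)},\label{exp}\\
m(x_0)\le u(x,y)\le M(x_0)+\beta p\,(x-x_0)\quad\text{if }x\ge x_0,\ x_0<\min w.\label{lin}
\end{gather}
\end{lemma}

\begin{proof}
For the identity, take $\varphi=\min\{1,(x+n)^+\}$ in \eqref{T}, integrate the first term by parts in $x$, and let $n\to\infty$.

Let $x_0\in[-\infty,\min w)$ and let $f=f(x)$ be smooth and in $H^1(\Omega\cap\{x>x_0\})$. Suppose that $pbf'-af''\ge0$, that $af'(w)\ge pg$, and that $f(x_0)\ge u(x_0,\cdot)$ if $x_0$ is finite. Then $z=(u-f)^+\mathbf 1_{x>x_0}$ belongs to $H^1(\Omega)$, and an integration by parts in $x$ gives $B(z,z)\le0$. Hence $z=0$ by \eqref{coer}. The same holds with all inequalities reversed. The bounds in \eqref{exp} satisfy these conditions with $x_0=-\infty$, and those in \eqref{lin} with $x_0$ finite.
\end{proof}

\begin{lemma}\label{l-Tstab}
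If $\|w_1'\|_\infty,\|w_2'\|_\infty\le L$, then
\[
\|\Theta[p_1,w_1]-\Theta[p_2,w_2]\|_{L^2}\le C(L)\sqrt{p_2}\,\Big(\Big|\frac{p_1}{p_2}-1\Big|+\|w_1'-w_2'\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
Taking $\varphi=u$ in \eqref{T} gives $\int_\Omega a|\nabla u|^2\le p\int g^2/(2b)$. So $\|\nabla\tilde u_2\|_{L^2}\le C\sqrt{p_2}$. Let $z=\tilde u_1-\tilde u_2$. Subtract $p_1/p_2$ times \eqref{flat} for $\tilde u_2$ from \eqref{flat} for $\tilde u_1$, with $\varphi=z$:
\[
\frac{p_1}2\int b\,z(0,\cdot)^2+\int_Q\mathcal A_{w_1}\nabla z\cdot\nabla z=\int_Q\Big(\frac{p_1}{p_2}\mathcal A_{w_2}-\mathcal A_{w_1}\Big)\nabla\tilde u_2\cdot\nabla z .
\]
Thus $\|\nabla z\|_{L^2}$ obeys the stated bound. Since $\int b\,z(0,\cdot)=0$ by Lemma \ref{l-basic}, the trace and Poincar\'e inequalities on $(-1,0)\times\T$ give $\|z(0,\cdot)\|_{L^2}\le C\|\nabla z\|_{L^2}$.
\end{proof}

\section{Existence of travelling waves for all periods}\label{s-ex}

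\begin{definition}
A \emph{travelling wave} is a pair $(c,w)\in(0,\infty)\times W^{2,\infty}(\T)$ which solves \eqref{F} with $\lambda=\mu/\e$ and $H=R(\cdot,\Theta)$, where $\Theta=\Theta[\e c,w]$.
\end{definition}

Up to scaling, these are the waves of positive speed of \cite{AN17}. Since $\min\Theta>0$ by \eqref{exp}, Proposition \ref{p-F} applies to every wave, with $H_m=r(\min\Theta)$ and $H_M=R_M$.

\subsection{The general case}

\begin{theorem}\label{t-ex}
Assume {\rm(A1)--(A3)}. For all $\e,\mu>0$ there exists a travelling wave. Every travelling wave satisfies
\begin{equation}\label{low}
\min\Theta\ge\tau_*:=\exp\Big\{-C(1+\e)^2\Big(1+\frac\e\mu\Big)\Big\},
\end{equation}
where $C$ depends only on $R_M$ and the bounds in {\rm(A1)}.
\end{theorem}

We begin with a Harnack inequality on the front whose constant does not depend on $w$.

\begin{lemma}\label{l-harn}
Let $p>0$, $w\in W^{1,\infty}(\T)$ and $\tau\in(0,1]$. If $\Theta(y_1)\ge\tau+\beta p\,(w(y_1)-\min w)$ for some $y_1$, then $\min\Theta\ge\tau e^{-C(1+p/\tau)}$.
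\end{lemma}

\begin{proof}
Translate so that $\min w=0$, and let $\delta=\tau/(2\beta p)$. The upper bound in \eqref{lin} gives $M(-\delta)\ge\tau/2$. Lifted to the plane, $u$ is a positive solution in each disc of radius $\delta$ centered on $\{x=-\delta\}$. The drift times the radius is at most $b_M/(2\beta)$. So Harnack's inequality \cite[Theorem 8.20]{GT} holds in the concentric discs of radius $\delta/4$, with a constant depending only on the bounds in (A1). A chain of at most $C(1+1/\delta)$ such discs covers a period. Hence $m(-\delta)\ge e^{-C(1+1/\delta)}M(-\delta)$, and the lower bound in \eqref{lin} ends the proof.
\end{proof}

\begin{lemma}\label{l-low}
Let $0<H_m\le H\le R_M$ and $\lambda=\mu/\e$. Then $\Theta[\e c_H,w_H]$ satisfies \eqref{low}, whatever the value of $H_m$.
\end{lemma}

\begin{proof}
Translate $w=w_H$ so that $\min w=w(y_0)=0$, and let $\phi(x)=\min\{1,(2-p|x|)^+\}$. As $u$ is continuous and positive, Moser's test function $\phi^2/u$ is admissible in \eqref{T}. It gives
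\[
p\int\frac{g\,\phi(w)^2}\Theta=\int_\Omega\Big\{(pb\phi+2a\phi')\frac{\phi\,u_x}u-a\frac{\phi^2|\nabla u|^2}{u^2}\Big\}\le\int_\Omega\frac{(pb\phi+2a\phi')^2}{4a}\le Cp .
\]
Therefore, for some $C_1\ge1$,
\begin{equation}\label{harm}
\int_{\{pw\le1\}}\frac{\mathrm dy}\Theta\le C_1 .
\end{equation}
Let $h=\theta(1+\e)^{-1}(1+1/\lambda)^{-1}$, with $\theta\in(0,1)$ such that $\theta R_M\le1/2$. By \eqref{S}, $s'\le R_M/\lambda$, and $s(y_0)=0$. On $[y_0,y_0+h]$ we thus have $s\le R_Mh/\lambda\le1/2$ and $w'\le2R_Mh/\lambda$. Since $p\le\e R_M$,
\[
0\le pw\le2R_M^2\,\e h^2/\lambda\le2\theta R_M^2h\quad\text{on }[y_0,y_0+h].
\]
Fix $\theta$ so small that this implies $pw\le1$ and $\beta pw\le h/(2C_1)$. By \eqref{harm}, $\Theta\ge h/C_1$ somewhere on this interval. Lemma \ref{l-harn} with $\tau=h/(2C_1)$ then gives $\min\Theta\ge e^{-C(1+\e)/h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ex}]
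The estimate follows from Lemma \ref{l-low}. By the same lemma, the map
\[
\Phi(H)=R\big(\cdot,\Theta[\e c_H,w_H]\big)
\]
sends the closed convex set $\{H\in L^1(\T):r(\tau_*)\le H\le R_M\}$ into itself. On this set $H\mapsto(c_H,w_H)\in(0,\infty)\times C^1(\T)$ is continuous by Lemma \ref{l-Fstab}. Its range is relatively compact, because $c_H\in[r(\tau_*),R_M]$ and $w_H$ is bounded in $W^{2,\infty}$. The map $(c,w)\mapsto R(\cdot,\Theta[\e c,w])\in L^1$ is continuous by Lemma \ref{l-Tstab} and dominated convergence. Schauder's theorem gives a fixed point of $\Phi$, that is, a travelling wave.
\end{proof}

\subsection{Bounds independent of the curvature coefficient}

\begin{theorem}\label{t-unif}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}
\item There is $\e_0>0$ such that $\min\Theta\ge T_-/2$ for every wave with $\e\le\e_0$ and $\mu>0$.
\item If $\esssup_yR(y,T)\to0$ as $T\downarrow0$, as for \eqref{arrh}, then $\min\Theta\ge e^{-C(1+\e)}$ for every wave, with $C$ independent of $\e$ and $\mu$.
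\end{enumerate}
\end{theorem}

\begin{proof}
Set $c_m=r(T_-/2)$ and $L=R_M/c_m$, and let $y_0$ be a maximum point of $w$.

(i) Choose $\e_0\le1/R_M$ such that $\e_0R_M(L+1)b_M/a_m\le\ln2$. By \eqref{exp}, we have $\Theta\ge T_-/2$, hence $H\ge c_m$, wherever $w\ge\max w-L-1$. Let $[y_0,y_1]$ be the largest interval with $y_1\le y_0+1$ on which the last inequality holds. At almost every point of it where $w'<-L$, \eqref{S} gives $\lambda s'>c_m-R_M/L=0$. Since $w'(y_0)=0$, it follows that $w'\ge-L$ on $[y_0,y_1]$. So $w(y_1)\ge\max w-L$, which forces $y_1=y_0+1$.

(ii) By \eqref{exp}, $H\ge c_m$ near $y_0$. If $c<c_m$, then \eqref{S} would make $w$ strictly convex near its maximum. Thus $c\ge c_m$. Choose $\tau\in(0,1]$ such that $R\le c_m/2$ for $T\le\tau$. If $\Theta<\tau$ at a minimum point of $w$, then \eqref{S} would make $w$ strictly concave near that point. So $\Theta\ge\tau$ there, and Lemma \ref{l-harn} applies.
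\end{proof}

By Proposition \ref{p-F}, every wave with $\e\le\e_0$ therefore satisfies
\begin{equation}\label{apriori}
c_m\le H\le R_M,\qquad c_m\le c\le R_M,\qquad\|w'\|_\infty\le L,\qquad p\le1 .
\end{equation}

\section{Homogenization}\label{s-hom}

\subsection{Main result}

For $0<\lambda<\infty$, let $(c^0(\lambda),w_\lambda)$ solve \eqref{F} with $H=\RR$. Set $c^0(0)=\esssup\RR$ and $c^0(+\infty)=\int\RR$. By \cite[Theorem 9]{AN17}, $c^0$ is continuous on $[0,+\infty]$. In the regime $\lambda=0$ we need
\begin{equation}\label{usc}
\lim_{\delta\downarrow0}\ \esssup_y\sup_{|T-T_0|\le\delta}R(y,T)=\esssup\RR .
\end{equation}
This follows from \eqref{lip}. For nondecreasing $R$ it also follows from the continuity of $\esssup_yR(y,\cdot)$ at $T_0$, which is assumed in \cite[Theorem 8]{AN17}. It cannot be removed, see Remark \ref{r-usc}.

\begin{theorem}\label{t-hom}
Assume {\rm(A1)--(A3)}. For $\e$ small enough, independently of $\mu$, all travelling waves have the following properties, with $C$ independent of $\e$ and $\mu$.
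\begin{enumerate}
\item $\|v^\e\|_\infty\le C\e$, and $|u^\e(x,y)-T_0e^{c^\e\overline bx/\overline a}|\le C\e$ for $x\le v^\e(y)$.
\item Let $\mu(\e)/\e\to\lambda\in[0,+\infty]$ as $\e\downarrow0$, and assume \eqref{usc} if $\lambda=0$. Then $c^\e\to c^0(\lambda)$. Extended by reflection in $x$ across the front, $u^\e$ converges to $T_0e^{-c^0(\lambda)\overline b|x|/\overline a}$ uniformly on $\R^2$ and in $L^q_{\rm loc}(\R_y;L^q(\R_x))$ for $1\le q<\infty$.
\item Under \eqref{lip}, $|c^\e-c^0(\mu/\e)|\le C\e$.
\end{enumerate}
\end{theorem}

\subsection{Proof}

\begin{lemma}\label{l-thin}
If $p\le1$, $\overline w=0$ and $\|w'\|_\infty\le L$, then on $\overline\Omega$
\[
|u-T_0|\le C(L)\,p\,(1+|x|)\quad\text{and}\quad|u-T_0e^{p\overline bx/\overline a}|\le C(L)\,p .
\]
In particular $\|\Theta-T_0\|_\infty\le C(L)\,p$.
\end{lemma}

\begin{proof}
Let $x_1=-L-1\le\min w-1$ and $\omega=M-m$. For $x\le x_1-1$, the function $u-m(x)$ is a nonnegative solution on $(x,x+2)\times\T$ by \eqref{lin}. Harnack's inequality gives $M(x+1)-m(x)\le C\,(m(x+1)-m(x))$ with $C>1$. Using \eqref{lin} again,
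\[
\omega(x+1)\le(1-C^{-1})\big(M(x+1)-m(x)\big)\le(1-C^{-1})\big(\omega(x)+\beta p\big).
\]
As $\omega$ is bounded by \eqref{exp}, taking the supremum yields $\omega\le Cp$ on $(-\infty,x_1]$.

By \eqref{lin}, the oscillation of $u$ on $\overline\Omega\cap\{x\ge x_0\}$ is then at most $Cp(1+|x_0|)$ for each $x_0\le x_1$. Since $T_0$ is a weighted mean of $\Theta$ by Lemma \ref{l-basic}, the first estimate follows. It implies the second one for $x\ge x_1$.

For $x<\min w$, let $P(x)=\int a\,u(x,\cdot)/\overline a$. Testing \eqref{T} with functions of $x$ shows that $\overline aP'-p\int b\,u(x,\cdot)$ is constant. It is square integrable, hence zero. Thus $|P'-p\overline bP/\overline a|\le Cp\,\omega\le Cp^2$ for $x\le x_1$, and
\[
\big|P(x)-P(x_1)e^{p\overline b(x-x_1)/\overline a}\big|\le Cp^2\int_x^{x_1}e^{p\overline b(x-t)/\overline a}\dif t\le Cp .
\]
We conclude because $|u-P|\le\omega$ and $|P(x_1)-T_0|\le Cp$.
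\end{proof}

\begin{proof}[Proof of Theorem \ref{t-hom}]
Item (i) follows from \eqref{apriori} and Lemma \ref{l-thin}, which also give $\|\Theta-T_0\|_\infty\le C\e$. Hence $H=R(\cdot,\Theta)\to\RR$ in $L^1$, and under \eqref{lip}
\begin{equation}\label{HR}
\|H-\RR\|_\infty\le C\e .
\end{equation}
Item (iii) is now the first estimate of Lemma \ref{l-Fstab}. In (ii), if $\lambda>0$, the second estimate of that lemma gives $c^\e-c^0(\mu(\e)/\e)\to0$. If $\lambda=0$, then $\liminf c^\e\ge\esssup\RR$ as in the proof of Lemma \ref{l-van}. The opposite bound follows from $c^\e\le\esssup H$ and \eqref{usc}. The convergence of $u^\e$ follows from (i) and the upper bound in \eqref{exp}.
\end{proof}

\subsection{The next term of the temperature}

In this subsection $a\equiv1$. Given $w\in W^{1,\infty}(\T)$, let $\mathcal D=\{\varphi\in H^1_{\rm loc}(\overline\Omega):\nabla\varphi\in L^2(\Omega)\}$. By the Lax--Milgram theorem there is $V\in\mathcal D$, unique up to a constant, such that
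\begin{equation}\label{cell}
\int_\Omega\nabla V\cdot\nabla\varphi=\int(g-\overline g)\,\varphi_\Gamma\qquad\forall\varphi\in\mathcal D .
\end{equation}
Like $u$, it is continuous on $\overline\Omega$. A Fourier expansion in $y$ shows that it tends exponentially to a constant as $x\to-\infty$. Set
\[
F[w]=\overline g\,w+V_\Gamma,\qquad U[w]=F[w]-\frac1{\overline b}\int b\,F[w].
\]
Note that $F[w]$ does not depend on $b$, and that $U[w]$ is unchanged if a constant is added to $w$.

\begin{lemma}\label{l-cell}
Let $p_n\to0$, and let $w_n'$ be bounded in $L^\infty$ and converge to $w'$ in $L^2$. Then $(\Theta[p_n,w_n]-T_0)/p_n\to U[w]$ uniformly on $\T$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{remark}\label{r-usc}
Theorem \ref{t-hom}(ii) is false for $\lambda=0$ without \eqref{usc}. Take $a=b=1$, $g$ nonconstant and $R=1+\min\{1,\ell(y)(T-T_0)^+\}$, where $\ell\ge0$ is finite and essentially unbounded on every interval. Then $c^0(0)=1$. The function $U[0]$ is nonconstant with zero mean, so it is positive on some compact interval $J$. By Lemma \ref{l-van}, we can choose $\mu(\e)\le\e^2$ so that the speed for $H_\e=1+\mathbf 1_J\min\{1,\e^2\ell\}$ is at least $3/2$. Suppose that $c^\e\to1$. Then $\int\sqrt{1+w'^2}\le c^\e$ gives $w'\to0$ in $L^2$. By Lemma \ref{l-cell}, $\Theta\ge T_0+\e^2$ on $J$ for small $\e$. Thus $H\ge H_\e$ and $c^\e\ge3/2$ by Lemma \ref{l-Fstab}, a contradiction.
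\end{remark}

\section{Uniqueness and multiplicity of the waves}\label{s-un}

\subsection{Main results}

\begin{theorem}\label{t-un}
Assume {\rm(A1)--(A3)} and \eqref{lip}. There are $\e_1\in(0,1)$ and $K>0$ such that the travelling wave is unique whenever $\e\le\e_1$ and $\mu\ge K\e/|\ln\e|$.
\end{theorem}

The condition on $\mu$ is optimal up to the value of the constant.

\begin{theorem}\label{t-many}
Let $N\ge1$ and $0<d_1<\dots<d_{2N}<1$. There are positive functions $b,g,A,E\in C^\infty(\T)$ and constants $\e_2\in(0,1)$, $\kappa>0$ with the following property. Let $a=1$ and let $R$ be given by \eqref{arrh}. If $\e\le\e_2$ and $0<\mu\le\kappa\e/|\ln\e|$, then for each $i=1,\dots,N$ there is a travelling wave with
\[
d(w):=\pi\big(w(0)-w(\tfrac12)\big)\in[d_{2i-1},d_{2i}].
\]
In particular there are at least $N$ distinct waves.
\end{theorem}

The condition on $\e$ cannot be traded for a large curvature coefficient, even in a two-layer medium.

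\begin{theorem}\label{t-three}
Let $a=b=1$, let $g$ be nonconstant, and let $\Lambda>1$. Let $R=e^{-E/T}$, where $E$ is a large enough constant. There is an open interval of periods $\e$ for each of which, and for all large $\mu$, there are three waves with speeds $c_1<c_2<c_3$ and $c_3>\Lambda c_1$.
\end{theorem}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem \ref{t-un}]
Consider two waves with $\e$ small. They satisfy \eqref{apriori}, and $\Theta_1,\Theta_2$ are uniformly close to $T_0$ by Lemma \ref{l-thin}. Using \eqref{lip}, Lemma \ref{l-Tstab} and Lemma \ref{l-Fstab} in turn,
\begin{align*}
\|H_1-H_2\|_{L^1}\le C\|\Theta_1-\Theta_2\|_{L^2}&\le C\sqrt\e\,\big(|c_1-c_2|+\|w_1'-w_2'\|_\infty\big)\\
&\le C\sqrt\e\,e^{C_2\e/\mu}\|H_1-H_2\|_{L^1},
\end{align*}
where $C_2$ is the constant of Lemma \ref{l-Fstab} for the bounds $c_m,R_M$. With $K=4C_2$, the last factor in front of the norm is at most $C\e^{1/4}$. So $H_1=H_2$ for small $\e$, and the waves coincide.
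\end{proof}

\subsection{Proof of multiplicity at small periods}

We take $a=1$ and $\overline b=\overline g=1$, so that $T_0=1$, and
\begin{equation}\label{medium}
R(y,T)=\RR(y)\,e^{E(y)(1-1/T)},\qquad\RR(y)=\big(1+\sin^22\pi y\big)^{-1/2}.
\end{equation}
This is \eqref{arrh} with $A=\RR e^E$. The functions $b,g,E$ will be chosen in Lemma \ref{l-design}. The rate $\RR$ is $\frac12$-periodic, with maxima at $0$ and $\frac12$. Up to constants, the possible limiting profiles are
\[
W_d(y)=-\frac1{2\pi}\,|\cos2\pi y-d|,\qquad-1\le d\le1,
\]
for which $d(W_d)=d$. The first lemma shows that if one of the two layers has an advantage which is not exponentially small, then its tip runs ahead as far as possible.

\begin{lemma}\label{l-sel}
Let $H_n\to\RR$ in $L^\infty$ and $\lambda_n\to0$. Let $(c_n,w_n)$ solve \eqref{F}, and assume that $d(w_n)\to d$.
\begin{enumerate}
\item We have $|d|\le1$ and $w_n'\to W_d'$ in $L^2$.
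\item Let $\eta_n>0$ satisfy $\lambda_n\ln\eta_n\to0$. If $H_n(y)-H_n(y+\frac12)\ge\eta_n$ on a fixed neighborhood of $0$, then $d=-1$. If this difference is at most $-\eta_n$ there, then $d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{l-van} on $(0,\frac12)$ and $(-\frac12,0)$, with $c=1$ and $k=|\sin2\pi y|$. Any subsequence has a further subsequence along which $w_n'\to k\sgn(y_\pm-\cdot)$ on these two intervals respectively. Integrating over each of them gives $\cos2\pi y_\pm=d$. The limit is therefore $W_d'$.

(ii) The second claim follows from the first by a shift of $\frac12$. For the first, let the inequality hold on $[-\delta,\delta]$, with $\delta<\frac14$. Apply \eqref{diff} with $y_0=0$ to $w_n$ and $w_n(\cdot+\frac12)$, which have the same speed:
\begin{equation}\label{tunnel}
\lambda_n(\rho_n\sigma_n)'\ge\eta_n\rho_n\quad\text{on }[-\delta,\delta].
\end{equation}
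Suppose that $d=1$. Then $W_d'=-\sin2\pi y$, so the $L^2$ limit of $\sigma_n$ is positive on $(-\delta,0)$ and negative on $(0,\delta)$. This is impossible, as $\rho_n\sigma_n$ is increasing.

Suppose that $|d|<1$. After reducing $\delta$, we have $W_d'(y)=W_d'(y+\frac12)=\sin2\pi y$ on $[-\delta,\delta]$. So $q_n\to\sin2\pi y$ in $L^1(-\delta,\delta)$, and $\rho_n(\pm\delta)\le e^{-\theta/\lambda_n}$ for some $\theta>0$ and all large $n$. On the other hand $\rho_n(y)\ge e^{-C|y|/\lambda_n}$. Integrating \eqref{tunnel} and using $|\sigma_n|\le2$, we get $4\lambda_ne^{-\theta/\lambda_n}\ge\eta_n\lambda_n/C$. This contradicts $\lambda_n\ln\eta_n\to0$.
\end{proof}

By Lemma \ref{l-cell}, when the front is close to $W_d$, the rate at $0$ exceeds the rate at $\frac12$ by about $pD(d)$, where
\[
D(d)=E(0)\,U[W_d](0)-E(\tfrac12)\,U[W_d](\tfrac12).
\]
We now make the sign of $D$ alternate.

\begin{lemma}\label{l-design}
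There are positive $b,g,E\in C^\infty(\T)$ with $\overline b=\overline g=1$ such that $(-1)^jD(d_j)>0$ for $j=1,\dots,2N$.
\end{lemma}

\begin{proof}
{\bf 1.} {\it Conformal coordinates.} The map $(x,y)\mapsto e^{2\pi(x+iy)}$ sends $\Omega_j=\{x<W_{d_j}(y)\}$ conformally onto a Jordan domain minus the origin. Compose it with a Riemann map onto the unit disc which fixes the origin. The result extends to a homeomorphism of the boundaries, $(W_{d_j}(y),y)\mapsto e^{i\phi_j(y)}$. Here $\phi_j$ is continuous and increasing, and after a rotation $\phi_j(0)=0$ and $\phi_j(1)=2\pi$.

The front is analytic except for two corners at $y=\pm t_j$, where $t_j\in(0,\frac14)$ and $\cos2\pi t_j=d_j$. Away from them, $\phi_j$ is analytic with $\phi_j'>0$, by Schwarz reflection. The interior angle at the corners is
\[
\alpha_j=\pi-2\arctan\sqrt{1-d_j^2}\in(\pi/2,\pi).
\]
At a corner of angle $\alpha$ between Dini-smooth arcs, a conformal map $f$ from the disc satisfies $|f(\zeta)-f(\zeta_0)|\asymp|\zeta-\zeta_0|^{\alpha/\pi}$ up to the boundary \cite[Theorem 3.9]{Po92}. Hence
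\[
|\phi_j(t)-\phi_j(t_j)|\asymp|t-t_j|^{\pi/\alpha_j}\quad\text{near }t_j .
\]
The exponent lies in $(1,2)$, so $\phi_j$ is not $C^2$ near $t_j$.

It follows that $\chi_j:=\cot(\phi_j/2)$ is continuous on $(0,\frac12)$, smooth away from $t_j$, and not $C^2$ near $t_j$. The points $t_j$ are distinct. Therefore $1,\chi_1,\dots,\chi_{2N}$ are linearly independent on $(0,\frac12)$.

\smallskip
{\bf 2.} {\it Choice of $g$.} By this independence, there is $\gamma\in C_c^\infty(0,\frac12)$ such that
\[
\int\gamma=0\quad\text{and}\quad(-1)^j\int\gamma\chi_j<0\quad\text{for all }j .
\]
Scale it so that $|\gamma|\le\frac12$, and set $g=1+\gamma$.

Let $V_j$ solve \eqref{cell} in $\Omega_j$. Transplanted to the disc, it is harmonic, since the singularity at the origin is removable, and it is continuous up to the circle. The Dirichlet integral is conformally invariant, so we may use the real and imaginary parts of $\zeta^n$ as test functions in \eqref{cell}. This determines the Fourier coefficients of $V_j$ and gives Dini's formula
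\[
V_j(\zeta)=\text{const}-\frac1\pi\int\gamma(t)\ln|\zeta-e^{i\phi_j(t)}|\dif t .
\]
Thus $F_j:=F[W_{d_j}]$ is given, for $y$ near $0$, by
\[
F_j(y)=\text{const}+W_{d_j}(y)-\frac1\pi\int\gamma(t)\ln\Big|2\sin\frac{\phi_j(t)-\phi_j(y)}2\Big|\dif t .
\]
As $W_{d_j}'(0)=0$, we obtain $F_j'(0)=\frac{\phi_j'(0)}{2\pi}\int\gamma\chi_j$, and so $(-1)^jF_j'(0)<0$.

\smallskip
{\bf 3.} {\it Choice of $b$ and $E$.} Fix $y_*>0$ so small that $(-1)^j(F_j(0)-F_j(y_*))>0$ for all $j$. The $F_j$ are continuous and do not depend on $b$. Take for $b$ a smooth positive probability density close enough to the Dirac mass at $y_*$. Then
\[
(-1)^jU[W_{d_j}](0)=(-1)^j\Big(F_j(0)-\int bF_j\Big)>0\quad\text{for all }j .
\]
It remains to take $E$ smooth and positive, with $E(0)=1$ and $E(\frac12)$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-many}]
We use the medium given by \eqref{medium} and Lemma \ref{l-design}. Fix $i$ and write $[d_-,d_+]=[d_{2i-1},d_{2i}]$, so that $D(d_-)<0<D(d_+)$.

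\smallskip
{\bf 1.} {\it A penalized problem.} Let $\psi(d)=(d-d_+)^+-(d_--d)^+$. For $\frac12\le H\le2$ define
\[
\Psi(H)(y)=R\big(y,\Theta[\e c_H,w_H](y)\big)+\sqrt\e\,\psi\big(d(w_H)\big)\cos2\pi y .
\]
By Proposition \ref{p-F}, $\frac12\le c_H\le2$ and $\|w_H'\|_\infty\le4$. By Lemma \ref{l-thin}, the first term is within $C\e$ of $\RR$. So $\|\Psi(H)-\RR\|_\infty\le C\sqrt\e$, with $C$ independent of $\mu$. For small $\e$ and any $\mu$, the map $\Psi$ thus preserves the set $\{\frac12\le H\le2\}$. It is continuous and compact in $L^1$, as in the proof of Theorem \ref{t-ex}, so it has a fixed point. A fixed point with $d(w_H)\in[d_-,d_+]$ gives a travelling wave, since the penalty then vanishes.

\smallskip
{\bf 2.} {\it The penalty vanishes.} Suppose that no constants $\e_2,\kappa$ work for this $i$. Then there are $\e_n\to0$ and $\lambda_n$ with $\lambda_n\ln\e_n\to0$, and fixed points $H_n$ with $d(w_n)\notin[d_-,d_+]$. Along a subsequence, $d(w_n)\to d\notin(d_-,d_+)$. We have
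\[
H_n(y)-H_n(y+\tfrac12)=\Delta_n(y)+2\sqrt{\e_n}\,\psi(d(w_n))\cos2\pi y,
\]
where $\Delta_n(y)=R(y,\Theta_n(y))-R(y+\frac12,\Theta_n(y+\frac12))$. Since $\RR$ is $\frac12$-periodic, $\|\Delta_n\|_\infty\le C\e_n$.

Assume that $d\ge d_+$. We claim that $H_n(y)-H_n(y+\frac12)\ge\e_n^2$ on a fixed neighborhood of $0$, for large $n$. If $d>d_+$, this holds because the penalty dominates $\Delta_n$. If $d=d_+$, then $\psi(d(w_n))\ge0$ for large $n$. By Lemmas \ref{l-sel}(i) and \ref{l-cell}, and since $\partial_TR(\cdot,1)=\RR E$,
\[
\frac{\Delta_n(y)}{\e_nc_n}\to\RR(y)\Big\{E(y)\,U[W_d](y)-E(y+\tfrac12)\,U[W_d](y+\tfrac12)\Big\}
\]
uniformly. The limit is continuous and equals $D(d_+)>0$ at $y=0$, which proves the claim. Lemma \ref{l-sel}(ii) with $\eta_n=\e_n^2$ now gives $d=-1$, a contradiction.

In the same way $d\le d_-$ leads to $d=1$, again a contradiction. So suitable constants exist for each $i$, and we take the smallest ones.
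\end{proof}

\subsection{Proof of multiplicity at large periods}

\begin{proof}[Proof of Theorem \ref{t-three}]
{\bf 1.} {\it Flat fronts.} Let $\Theta_p=\Theta[p,0]$ and $G(p)=\int e^{-E/\Theta_p}$. The function $\Theta_1$ has mean $T_0$. If it were constant, then $z=u-T_0e^x$ would have zero trace and satisfy $B(z,z)=0$. This would give $u=T_0e^x$ and $g\equiv T_0$. Hence $\max\Theta_1>T_0$.

By Lemma \ref{l-thin}, $\Theta_p\to T_0$ uniformly as $p\to0$. Fix $p_1<1/\Lambda$ with $\max\Theta_{p_1}<\max\Theta_1$, and let $p_2=1$. By continuity of $\Theta_1$, we have $G(p_1)/G(1)\to0$ as $E\to\infty$. For large $E$ we can thus pick any $\e$ with
\[
1/G(1)<\e<p_1/G(p_1).
\]
Since $G(0^+)>0$ and $G\le1$, there are $p_0\in(0,p_1)$ and $p_3>1$ such that
\begin{equation}\label{signs}
(-1)^j\big(\e G(p_j)-p_j\big)>0,\qquad j=0,1,2,3 .
\end{equation}

{\bf 2.} {\it Nearly flat fronts.} Let $\lambda\ge2$ and $\mathcal C=\{H\in L^1:R(T_-e^{-p_3})\le H\le1\}$. For $H\in\mathcal C$, the function $s$ is periodic, vanishes somewhere and satisfies $s'\le1/\lambda$. So $|s|\le1/\lambda$ and $\|w_H'\|_\infty\le2/\lambda\le1$. Fix $j\in\{1,2,3\}$ and let $\Pi$ be the projection of $\R$ onto $I=[p_{j-1},p_j]$. By \eqref{exp}, the map
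\[
(H,p)\mapsto\Big(R\big(\Theta[p,w_H]\big),\ \Pi\big(p-(-1)^j(\e c_H-p)\big)\Big)
\]
sends $\mathcal C\times I$ into itself. As before it has a fixed point. There, Lemma \ref{l-Tstab} and the formula $c_H=\int H\sqrt{1+w_H'^2}$ give $|c_H-G(p)|\le C/\lambda$, with $C$ independent of $\lambda$. For large $\lambda$, \eqref{signs} shows that $p$ cannot be an endpoint of $I$, since the map would move it inward. Thus $p$ is interior and $\e c_H=p$. We get a wave with $\e c\in(p_{j-1},p_j)$ for each $j$, and $c_3/c_1>1/p_1>\Lambda$.
\end{proof}

\section{Asymptotic expansion of the front}\label{s-exp}

The expansion $v^\e(y)=\e w_\lambda(y/\e)+o(\e)$ is proved in \cite[Theorem 11]{AN17} when $\mu/\e\to\lambda\in(0,\infty)$, under the alternative recalled in the introduction. Here is an error estimate, together with what happens for $\lambda=0$.

\begin{theorem}\label{t-exp}
Assume {\rm(A1)--(A3)} and \eqref{lip}.
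\begin{enumerate}
\item For small $\e$ and all $\mu>0$, every wave satisfies
\[
\|v^\e-\e\,w_{\mu/\e}(\cdot/\e)\|_\infty\le C\e^2e^{C\e/\mu}.
\]
The error is $O(\e^{7/4})$ in the range of Theorem \ref{t-un}.
\item Let $I$ be an open interval of length at most $1$. Assume that $\RR=c^0(0)$ a.e. on $\T\setminus I$, and that $\esssup_J\RR<c^0(0)$ for each compact interval $J\subset I$. If $\mu(\e)/\e\to0$, then every family of waves satisfies $v^\e(y)=\e w_0(y/\e)+o(\e)$ uniformly, where
\[
w_0'(y)=\mathbf 1_I(y)\,\sgn(y_*-y)\sqrt{\frac{c^0(0)^2}{\RR(y)^2}-1},\qquad\overline{w_0}=0,
\]
and $y_*\in I$ is the unique point for which $\int w_0'=0$.
\item Consider the medium of Theorem \ref{t-many} with $N=2$, and any $\mu(\e)\le\kappa\e/|\ln\e|$. There is a family of waves whose rescaled profiles $v^\e(\e\,\cdot)/\e$ have no limit as $\e\downarrow0$ and stay at a positive distance from $\{w_\lambda:\lambda>0\}$.
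\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from \eqref{HR}, Lemma \ref{l-Fstab} and the choice $K=4C_2$. For (ii), \eqref{HR} and Lemma \ref{l-van} show that every sequence of rescaled slopes has a subsequence converging in $L^2$ to a function of the stated form, for some $y_*\in\overline I$. The limit has zero mean and the square root is positive a.e. in $I$, so $y_*$ is determined and the whole family converges. For (iii), choose the waves of Theorem \ref{t-many} with $i=1$ along one sequence $\e\to0$ and with $i=2$ otherwise. Then $d(w)$ has no limit and $d(w)\ge d_1>0$. On the other hand $w_\lambda$ is $\frac12$-periodic by uniqueness, so $d(w_\lambda)=0$.
\end{proof}

\begin{remark}
For a two-layer medium with rates $\RR_1>\RR_2$, item (ii) applies. The corrector is flat on the fast layer. On the slow layer it is a symmetric tent with slopes $\pm(\RR_1^2/\RR_2^2-1)^{1/2}$.
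\end{remark}

\section{Concluding remarks}\label{s-con}

For the Arrhenius law \eqref{arrh}, with no modification near $T=0$, waves exist at every period, and the whole family of homogenized speeds of \cite{AN17} is attained, including
\[
c^0(0)=\esssup_yA(y)\,e^{-E(y)\overline b/\overline g}.
\]
At small periods the speed is determined up to $O(\e)$ for every $\mu$. The profile is more sensitive. Above the scale $\mu\sim\e/|\ln\e|$ it is unique and follows the geometric equation with rate $\RR$. Below that scale it can be decided by temperature variations of order $\e$.

Some questions remain. We have found the order of the threshold but not its best constant for a given medium. Both counterexamples use a nonconstant heat release, and we do not know whether uniqueness holds for all $\e$ and $\mu$ when $a,b,g$ are constant and $R$ is nondecreasing. We have not studied which of the waves are stable for the evolution problem.

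\appendix
\section{Technical proof: Lemma \ref{l-cell}}\label{app}

We may assume that $\overline{w_n}=\overline w=0$. The functions $Z_n=(\tilde u_n-T_0)/p_n$ satisfy $|Z_n|\le C(1+|x|)$ by Lemma \ref{l-thin}. By \eqref{flat},
\[
\int_Q\big(p_nb\,(Z_n)_x\varphi+\mathcal A_{w_n}\nabla Z_n\cdot\nabla\varphi\big)=\int_Qg\,\varphi_x
\]
for all $\varphi\in H^1(Q)$ with bounded support. The Caccioppoli and De Giorgi--Nash estimates bound $Z_n$ in $H^1$ and in a H\"older norm on bounded subsets of $\overline Q$. A subsequence thus converges locally uniformly on $\overline Q$ and weakly in $H^1_{\rm loc}(\overline Q)$. The matrices $\mathcal A_{w_n}$ are bounded and converge in $L^2(\T)$, so we can pass to the limit. Back in $\Omega$, the limit $Z$ grows at most linearly and satisfies $\int_\Omega\nabla Z\cdot\nabla\varphi=\int g\,\varphi_\Gamma$ for all $\varphi\in H^1(\Omega)$ with bounded support.

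The function $Y=Z-\overline gx-V$ then satisfies $\int_\Omega\nabla Y\cdot\nabla\varphi=0$ for the same $\varphi$. For $x<\min w$ it is harmonic, periodic and of at most linear growth. By Fourier expansion, $Y=k_0+k_1x$ up to a term which decays exponentially with its gradient. Let $\varphi_l=\min\{1,(x+l)^+\}$. Testing with $\varphi_l$ and letting $l\to\infty$ gives $k_1=0$. Testing with $(Y-k_0)\varphi_l$ then gives $\nabla Y=0$. Hence $Z_\Gamma-F[w]$ is constant. Finally $\int b\,Z_\Gamma=0$ by Lemma \ref{l-basic}, so $Z_\Gamma=U[w]$. This limit does not depend on the subsequence, and the lemma follows. \qed

\begin{thebibliography}{99}
\bibitem{AN17} N. Alibaud and G. Namah, \emph{On the propagation of a periodic flame front by an Arrhenius kinetic}, Interfaces Free Bound. \textbf{19} (2017), 449--494. Statements and their numbers are quoted from arXiv:1512.06691.
\bibitem{AN19} N. Alibaud and G. Namah, \emph{(Bounded) traveling combustion fronts with degenerate kinetics}, arXiv:1910.14371.
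\bibitem{CN97} X. Chen and G. Namah, \emph{Wave propagation under curvature effects in a heterogeneous medium}, Appl. Anal. \textbf{64} (1997), 219--233.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{JMS81} G. Jona-Lasinio, F. Martinelli and E. Scoppola, \emph{New approach to the semiclassical limit of quantum mechanics I}, Comm. Math. Phys. \textbf{80} (1981), 223--254.
\bibitem{LTY} Z. Liu, H. V. Tran and Y. Yu, \emph{Nonexistence of vanishing-viscosity limits for mechanical Hamiltonian ergodic problems}, arXiv:2605.10478.
\bibitem{LXY} J. Lyu, J. Xin and Y. Yu, \emph{Curvature effect in shear flow: slowdown of turbulent flame speeds with Markstein number}, arXiv:1703.07050.
\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, \emph{Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations}, arXiv:2609.24009.
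\bibitem{Po92} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{Si85} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues IV. The flea on the elephant}, J. Funct. Anal. \textbf{63} (1985), 123--136.
\end{thebibliography}
\end{document}
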